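\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}{Definition}
\def\qed{$\Box$}
\def\SG{{\rm SG}}

\title{Local and wide colorings of Schrijver graphs:\\ two thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For topological reasons, a Schrijver graph $\SG(n,k)$ of chromatic number
$t\ge3$ has local chromatic number at least $\lfloor t/2\rfloor+2$. Simonyi and
Tardos used wide colorings to attain this value when $n$ is at least quadratic
in $t$. We attain it for all $n\ge 11t$, which is best possible up to the
constant. For all Schrijver graphs we determine the difference between the
chromatic and the local chromatic number up to absolute constants.
Wide colorings cannot give these results: combining Ky Fan's theorem with a
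volume estimate and a matching construction, we prove that the threshold for
$\SG(n,k)$ to have an $s$-wide $t$-coloring is $n=\Theta(s\,t^{3/2})$.
\end{abstract}

\section{Introduction}

Lov\'asz \cite{Lov} determined the chromatic number of Kneser graphs with the
help of the Borsuk-Ulam theorem, and Schrijver \cite{Schr} found
vertex-critical subgraphs of the same chromatic number. Topological arguments
also give information on how the colors are arranged. Simonyi and Tardos
\cite{ST} deduced from Ky Fan's theorem \cite{Fan} that every proper coloring
of a $t$-chromatic Schrijver graph contains a multicolored
$K_{\lceil t/2\rceil,\lfloor t/2\rfloor}$, that is, one whose vertices have
distinct colors. In \cite{ST2} they showed that if only $t$ colors are used,
then every $K_{l,m}$ with $l+m=t$ has a multicolored copy.

For some Schrijver graphs one extra color destroys the second conclusion: they
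have $(t+1)$-colorings in which no neighborhood contains more than
$\lfloor t/2\rfloor+1$ colors. This is proved in \cite{ST} for ground sets of
size quadratic in $t$. It is shown there as well that some condition is needed,
since for Schrijver graphs of $2$-element sets extra colors do not reduce the
largest number of colors in a neighborhood. We locate the transition between
these two behaviors.

In Section~\ref{local} we prove that a ground set of size $11t$ is enough. The
same construction gives, for every Schrijver graph, the order of magnitude of
the number of colors that can be saved locally.

The colorings in \cite{ST} are derived from so-called wide colorings. In
Section~\ref{wide} we determine, up to an absolute constant factor, when
Schrijver graphs have wide colorings with the minimum number of colors. The
answer has order $t^{3/2}$. Thus the known quadratic bound can be improved here
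too, but no argument based on a wide $t$-coloring reaches the linear range of
Section~\ref{local}.

Both thresholds are found only up to constant factors. The methods rely on the
special structure of Schrijver graphs, and they make no progress on the larger
conjectures of the area, such as Stahl's \cite{Stahl} on multicolorings of
Kneser graphs.

\section{The local chromatic number of Schrijver graphs}\label{local}

Throughout the paper $n>2k\ge2$ and
$$t=n-2k+2\ge3.$$
We arrange $[n]=\{1,\dots,n\}$ on a cycle and call a subset {\em stable} if it
has no two cyclically consecutive elements. The vertices of the Schrijver graph
$\SG(n,k)$ are the stable $k$-subsets of $[n]$, and two of them are adjacent if
they are disjoint. Schrijver \cite{Schr} proved $\chi(\SG(n,k))=n-2k+2$ for all
$n\ge 2k$.

The {\em local chromatic number}, introduced in \cite{EFHKRS}, is
$$\psi(G)=1+\min_c\max_{u\in V(G)}|c(N(u))|,$$
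where $c$ runs over the proper colorings of $G$ with any number of colors and
$N(u)$ is the set of neighbors of $u$. Clearly $\psi(G)\le\chi(G)$. The
topological lower bound is the following. For odd $t$ it is already in
\cite{ST}.

\medskip
\noindent
{\bf Simonyi-Tardos-Vre\'cica theorem} (\cite{STV}) {\it Every Schrijver graph
of chromatic number $t\ge3$ has local chromatic number at least
$\lfloor t/2\rfloor+2$.}

\medskip

Theorem~3 of \cite{ST} gives equality for odd $t$ and $n\ge4t^2-7t$, and the
even case follows for large $n$, see \cite{STV}. A remark in \cite{ST} relaxes
the condition on $n$, but to our knowledge no subquadratic bound has been
proved. Our first result is the following.

\begin{thm}\label{thm:local}
Let $q=\min\{t,\lfloor(k-1)/5\rfloor\}$. Then
$$\psi(\SG(n,k))\le t+2-\lceil q/2\rceil,$$
and this is witnessed by a coloring with at most $t+1$ colors. In particular,
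$$\psi(\SG(n,k))=\lfloor t/2\rfloor+2\qquad\hbox{whenever }n\ge11t.$$
\end{thm}

\noindent{\it Remark 1.} Two ingredients of the proof come from \cite{ST}:
cutting the cycle into $t$ arcs of odd length, and moving some vertices into
one new color class. There, the whole neighborhood of a vertex is recolored if
it contains too many colors. We recolor only the neighbors whose colors come
last in a fixed order. This lets us work with arcs of bounded length, because a
color that causes trouble can be charged to points of its arc that are left
uncovered by an edge. \hfill$\Diamond$

\medskip

We state the recoloring step for arbitrary graphs. Let $c$ be a proper coloring
with positive integers. For adjacent vertices $u$ and $v$, let $\rho(u,v)$ be
the number of colors in $c(N(u))$ that are smaller than $c(v)$.

\begin{lem}\label{lem:trunc}
Let $R$ be a positive integer, and suppose that
$$\rho(u,v)+\rho(u',v')<2R$$
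for every walk $u,v,v',u'$ in $G$. Then $G$ has a proper coloring, using at most
one color more than $c$, in which every neighborhood contains at most $R+1$
colors. Hence $\psi(G)\le R+2$.
\end{lem}

\proof
Give a new color to every vertex $v$ that has a neighbor $u$ with
$\rho(u,v)\ge R$. By the assumption no two such vertices are adjacent, so the
coloring stays proper. If a neighbor of a vertex $u$ keeps its color, then this
color is one of the $R$ smallest elements of $c(N(u))$. So $N(u)$ now contains
at most $R$ old colors and the new one. \hfill\qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:local}.}
For $q=0$ any proper $t$-coloring will do, so let $q\ge1$. Since $5q\le k-1$,
there are integers $p_1,\dots,p_q\ge6$ and $p_{q+1}=\dots=p_t=1$ with
$\sum_i(p_i-1)=k-1$. Then $\sum_i(2p_i-1)=n$, so we can cut the cycle into arcs
$X_1,\dots,X_t$ with $|X_i|=2p_i-1$. We call the first $q$ arcs {\em long}. The
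others are single points. Let $O_i$ consist of the first, third, fifth, etc.\
points of $X_i$, so that $|O_i|=p_i$.

We say that a vertex $A$ {\em owns} a long arc $X_i$ if $|O_i\setminus A|\le1$,
and that it owns a one-point arc if it contains that point. Disjoint sets
cannot own the same arc. A stable set has at most $p_i-1$ points in $X_i$
unless it contains $O_i$. As $\sum_i(p_i-1)<k$, every vertex owns an arc. Thus
$$c(A)=\min\{i: A\hbox{ owns }X_i\}$$
is a proper $t$-coloring.

Let $A$ and $B$ be adjacent. The points outside $A\cup B$ will be called the
{\em holes} of the pair, and $h_i(A,B)$ denotes the number of holes in $X_i$.
We have
\begin{equation}\label{eq:holes}
\sum_{i=1}^t h_i(A,B)=n-2k=t-2.
\end{equation}
Put $\lambda_i(A,B)=1$ if some neighbor of $A$ owns $X_i$ but $B$ does not, and
$\lambda_i(A,B)=0$ otherwise. By the definition of $c$,
\begin{equation}\label{eq:rho}
\rho(A,B)\le\sum_{i=1}^t\lambda_i(A,B).
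\end{equation}
For a one-point arc, $\lambda_i(A,B)=1$ implies that its point is a hole, so
$\lambda_i(A,B)\le h_i(A,B)$. For a long arc, $\lambda_i(A,B)=1$ implies
$|A\cap O_i|\le1$ and $|O_i\setminus B|\ge2$, and therefore
\begin{equation}\label{eq:one}
h_i(A,B)\ge|O_i\setminus B|-1\ge1.
\end{equation}

Now let $A,B,B',A'$ be a walk. We claim that every long arc $X_i$ satisfies
\begin{equation}\label{eq:key}
2\lambda_i(A,B)+2\lambda_i(A',B')\le h_i(A,B)+h_i(A',B').
\end{equation}
If both terms on the left are nonzero, then (\ref{eq:one}) and
$B\cap B'=\emptyset$ show that the right side is at least
$$|O_i\setminus B|+|O_i\setminus B'|-2\ge p_i-2\ge4.$$
By symmetry, it remains to consider $\lambda_i(A,B)=1$ and
$\lambda_i(A',B')=0$. In view of (\ref{eq:one}), the claim can then fail only if
$h_i(A,B)=1$ and $h_i(A',B')=0$.

Suppose this is the case. Then $O_i\setminus B$ has exactly two points. One is
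the only hole of $(A,B)$ in $X_i$, and the other, say $z$, belongs to $A$. Let
$y$ be a point of $X_i$ next to $z$. It is not in $O_i$, so it is not a hole,
and it is not in $A$ by stability. Hence $y\in B$. So $B$ meets both $O_i$ and
$X_i\setminus O_i$. On the other hand, $h_i(A',B')=0$ means that the disjoint
stable sets $A'$ and $B'$ cover $X_i$, so $B'\cap X_i$ is either $O_i$ or
$X_i\setminus O_i$. This contradicts $B\cap B'=\emptyset$ and proves
(\ref{eq:key}).

Let $H$ and $H'$ be the numbers of holes that $(A,B)$ and $(A',B')$ have in the
long arcs. The remaining arcs contain only $t-q$ points, so $H,H'\ge q-2$ by
(\ref{eq:holes}). From (\ref{eq:holes}), (\ref{eq:rho}) and (\ref{eq:key}) we get
$$\rho(A,B)+\rho(A',B')\le(t-2-H)+(t-2-H')+\frac{H+H'}2\le2t-q-2.$$
Thus Lemma~\ref{lem:trunc} applies with $R=t-\lceil q/2\rceil$, and the upper
bound follows.

Finally, $n\ge11t$ is equivalent to $k\ge5t+1$. In this case $q=t$, and the
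upper bound equals the lower bound of the Simonyi-Tardos-Vre\'cica theorem.
\hfill\qed

\subsection{Consequences}

The first consequence shows that Theorem~\ref{thm:local} has the right order of
magnitude for all values of the parameters.

\begin{cor}\label{cor:gap}
Every graph $G=\SG(n,k)$ with $n>2k$ satisfies
$$\min\left\{\frac k{10},\frac t2\right\}-3\ \le\ \chi(G)-\psi(G)\ \le\
\min\left\{k,\frac t2\right\}-1.$$
The equality $\psi(G)=\lfloor t/2\rfloor+2$ holds if $k>5t$ and fails if
$k<t/2-1$.
\end{cor}

\proof
The first inequality follows from Theorem~\ref{thm:local}, since
$\lfloor(k-1)/5\rfloor\ge k/5-1$.

For the second we use an observation recorded in \cite{ST} for Kneser graphs.
Suppose $t-k\ge2$, that is, $n-k\ge2k$. Give the complement of a vertex $A$ the
cyclic order inherited from $[n]$. A subset that is stable in this order is
also stable in $[n]$. So $N(A)$ contains a copy of $\SG(n-k,k)$, whose chromatic
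number is $t-k$. Hence $\psi(G)\ge t-k+1$, and this inequality is trivial when
$t-k\le1$. Together with $\psi(G)\ge\lfloor t/2\rfloor+2$ it gives the second
inequality. It also shows that $\psi(G)>t/2+2$ for $k<t/2-1$. The case $k>5t$ is
part of Theorem~\ref{thm:local}.
\hfill\qed

\medskip

Colors can be saved even when $k$ is fixed and $n$ is arbitrarily large. Indeed,
Theorem~\ref{thm:local} gives $\psi(\SG(n,k))<\chi(\SG(n,k))$ for all $k\ge26$
and $t\ge5$. In contrast, the two parameters are equal when $k=2$ \cite{ST} and
when $t\le4$ \cite{STV}.

For odd $t$ we also obtain the full list of complete bipartite graphs that
cannot be avoided as multicolored subgraphs.

\begin{cor}\label{cor:klm}
Let $t$ be odd, $n\ge11t$, and $l,m\ge1$. Every proper coloring of $\SG(n,k)$
contains a multicolored $K_{l,m}$ if and only if $l+m\le t$ and
$\max\{l,m\}\le(t+1)/2$. The same is true if only colorings with at most $t+1$
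colors are considered.
\end{cor}

\proof
Under the two conditions $K_{l,m}$ is a subgraph of $K_{(t+1)/2,(t-1)/2}$, which
has a multicolored copy in every proper coloring by the result of \cite{ST}
quoted in the Introduction. A proper $t$-coloring shows that the first condition
is necessary. In the coloring of Theorem~\ref{thm:local} every neighborhood has
at most $(t+1)/2$ colors, so the second is necessary as well. \hfill\qed

\section{The threshold for wide colorings}\label{wide}

\subsection{Preliminaries}

\begin{defi}
A coloring of a graph is {\em $s$-wide} if the two ends of every walk of length
$2s-1$ have different colors.
\end{defi}

The $1$-wide colorings are the proper ones. The case $s=2$ was studied by
Gy\'arf\'as, Jensen and Stiebitz \cite{GyJS}, and the general notion is from
\cite{ST}. A graph has an $s$-wide $t$-coloring exactly if it admits a
homomorphism to the universal graph $W(s,t)$ discussed in \cite{ST,ST2}. Another
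way to say this is that its $(2s-1)$st walk power is $t$-colorable, see
Hajiabolhassan \cite{Haj}.

It is proved in \cite{ST} that a $3$-wide $t$-coloring of $G$ implies
$\psi(G)\le\lfloor t/2\rfloor+2$, and that $\SG(n,k)$ has an $s$-wide
$t$-coloring once $n$ is at least a constant times $st^2$. The correct exponent
of $t$ turns out to be $3/2$.

\begin{thm}\label{thm:wide}
Let $s\ge2$.
\begin{description}
\item[(i)] If $n\ge760\,s\,t^{3/2}$, then $\SG(n,k)$ has an $s$-wide
$t$-coloring.
\item[(ii)] Every $s$-wide coloring of $\SG(n,k)$ uses at least
$$\frac{(s-1)(t-2)^{5/2}}{11000\,n}$$
colors.
\end{description}
Consequently, the smallest $n$ for which the $t$-chromatic Schrijver graph on
$[n]$ has an $s$-wide $t$-coloring is $\Theta(s\,t^{3/2})$, uniformly in $s\ge2$
and $t\ge3$.
\end{thm}

We have not tried to optimize the constants. By part (ii), if $t\to\infty$ and
$11t\le n=o(t^{3/2})$, then the graphs of Theorem~\ref{thm:local} do not even
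have $2$-wide colorings with $O(t)$ colors.

For part (ii) we need the following form of Ky Fan's theorem.

\medskip
\noindent{\bf Ky Fan's theorem} (\cite{Fan}) {\it Let the closed sets
$A_1,\dots,A_T$ cover the sphere $S^h$, and suppose that
$A_i\cap(-A_i)=\emptyset$ for every $i$. Then there are a point $y\in S^h$ and
indices $i_1<\dots<i_{h+2}$ such that $(-1)^jy\in A_{i_j}$ for
$j=1,\dots,h+2$.}

\subsection{The construction}

We represent the vertices by vectors that are long in the Euclidean norm, in
such a way that adjacent vertices are nearly opposite in the $\ell_1$-norm. The
normalization in the proof is the one that arises from
$\ell_{1/2}$-regularization in sparsification and discrepancy theory
\cite{ALO,PV}.

\begin{lem}\label{lem:vec}
Let $m=t-1$ and $L=\lfloor n/m\rfloor$, and suppose $L\ge12\sqrt m$. Then one can
assign a vector $\Psi(A)\in\mathbb R^m$ to every vertex $A$ of $\SG(n,k)$ so that
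$\|\Psi(A)\|_2\ge\sqrt m$ for all $A$, and
$$\|\Psi(A)+\Psi(B)\|_1\le134\,m/L$$
whenever $A$ and $B$ are adjacent.
\end{lem}

\proof
Split the $n$ edges of the cycle into paths $E_1,\dots,E_m$, each having at
least $L$ edges. Let $e_i(A)$ be the number of edges of $E_i$ with no endpoint in
$A$. Stability gives $\sum_ie_i(A)=n-2k=m-1$, so $e_i(A)=0$ for some $i$. We will
use the following consequence. If nonnegative numbers $w_1,\dots,w_m$ attain
their maximum $W$ at every $i$ with $e_i(A)=0$, then
\begin{equation}\label{eq:weights}
\sum_iw_ie_i(A)\le\sum_iw_i.
\end{equation}
Indeed, $w_i(e_i(A)-1)\le W(e_i(A)-1)$ for each $i$, and the right sides add up
to $-W$.

If $z_0,\dots,z_\ell$ are the consecutive points of $E_i$, put
$$\varphi_i(A)=\frac1\ell\sum_{j=1}^\ell(-1)^j
\bigl({\bf 1}_A(z_j)-{\bf 1}_A(z_{j-1})\bigr).$$
Then $|\varphi_i(A)|\le1$, with equality if $e_i(A)=0$. Let $A$ and $B$ be
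adjacent. An edge of the cycle that meets both of them contributes opposite
terms to $\varphi_i(A)$ and $\varphi_i(B)$. Any other edge contributes zero to at
least one of the two sums. Therefore
\begin{equation}\label{eq:phase}
|\varphi_i(A)+\varphi_i(B)|\le\Delta_i:=\frac{e_i(A)+e_i(B)}L.
\end{equation}

For a vector $x\in[0,1]^m$ with at least one zero coordinate, let $\eta(x)$ be
the unique positive solution of
$$\sum_i(x_i+\eta)^{-2}=8m.$$
Note that $\eta(x)\ge(8m)^{-1/2}$. For a vertex $A$ define
$$x_i=1-|\varphi_i(A)|,\qquad u_i=\frac1{x_i+\eta(x)},\qquad
\Psi_i(A)=\varphi_i(A)\,u_i.$$
The indices with $x_i>1/2$ contribute at most $4m$ to $\sum_iu_i^2=8m$. For the
other indices $|\varphi_i(A)|\ge1/2$. Hence $\|\Psi(A)\|_2^2\ge m$.

Now let $B$ be adjacent to $A$, and let $x'$ and $u'$ be the corresponding
vectors for $B$. We compare both $x$ and $x'$ with their coordinatewise minimum
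$x^*$. Write
$$\eta^*=\eta(x^*),\qquad w_i=\frac1{x_i^*+\eta^*},\qquad\gamma=\frac2L.$$
The assumption on $L$ gives $\eta^*\ge2\gamma$, and (\ref{eq:phase}) gives
$0\le x_i-x_i^*\le\Delta_i$. We have $x_i^*=0$ whenever $e_i(A)=0$ or $e_i(B)=0$.
So (\ref{eq:weights}) applies, for both $A$ and $B$, to the powers of the $w_i$,
and yields
\begin{equation}\label{eq:powers}
\sum_iw_i^a\Delta_i\le\gamma\sum_iw_i^a\qquad(a=1,2,3).
\end{equation}
By the convexity of $z\mapsto z^{-2}$ on $(0,\infty)$ and the case $a=3$,
$$\sum_i(x_i+\eta^*-\gamma)^{-2}\ge\sum_iw_i^2-2\sum_iw_i^3(x_i-x_i^*-\gamma)
\ge8m.$$
Thus $\eta(x)\ge\eta^*-\gamma$, while $x\ge x^*$ implies $\eta(x)\le\eta^*$. In
particular $u_i\le2w_i$, and
$$|u_i-w_i|=u_iw_i\,|x_i-x_i^*+\eta(x)-\eta^*|\le2w_i^2(\Delta_i+\gamma).$$
The case $a=2$ of (\ref{eq:powers}) now gives $\|u-w\|_1\le32\gamma m$. In the
same way $\|u'-w\|_1\le32\gamma m$. Finally, $\sum_iw_i\le3m$ by the
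Cauchy-Schwarz inequality, so (\ref{eq:phase}) and the case $a=1$ give
$$\|\Psi(A)+\Psi(B)\|_1\le\|u-w\|_1+\|u'-w\|_1+\sum_iw_i\Delta_i\le67\gamma m.$$
This is the required bound. \hfill\qed

\medskip

To turn the vectors into colors we use a matrix with orthogonal rows and bounded
entries. Hadamard matrices were used to color generalized Kneser graphs by
Balogh, Cherkashin and Kiselev \cite{BCK}.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:wide}(i).}
With $m$ and $L$ as in Lemma~\ref{lem:vec}, the assumption on $n$ implies
$L>380(2s-1)\sqrt m$. Let $M$ be the $m\times m$ matrix with entries
$$M_{ab}=\cos(2\pi ab/m)+\sin(2\pi ab/m).$$
It satisfies $M^TM=mI$ and $|M_{ab}|\le\sqrt2$. Put $F(A)=M\Psi(A)$. Then
$\|F(A)\|_2\ge m$, so $\|F(A)\|_\infty\ge\sqrt m$. For adjacent vertices we have
$\|F(A)+F(B)\|_\infty\le190\,m/L$. If $A$ and $A'$ are the ends of a walk of
length $2s-1$, then an alternating sum along the walk gives
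\begin{equation}\label{eq:walk}
\|F(A)+F(A')\|_\infty\le190(2s-1)m/L<\sqrt m/2.
\end{equation}

Color $A$ with the smallest $i\in[m]$ for which $F_i(A)\ge\sqrt m/2$, and with
color $t=m+1$ if there is no such $i$. By (\ref{eq:walk}), $A$ and $A'$ cannot
share a color $i\le m$. If $A$ has color $t$, then $F_i(A)\le-\sqrt m$ for some
$i$. Then (\ref{eq:walk}) gives $F_i(A')>\sqrt m/2$, so $A'$ does not have color
$t$. The coloring is therefore $s$-wide. \hfill\qed

\subsection{The lower bound}

Here we use a sphere whose dimension is only a small fraction of $t$. This
leaves enough room for a single step in the graph to move a distance of order
$t$ on the sphere. The sphere consists of step functions, as in the theorem of
Hobby and Rice \cite{HR}.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:wide}(ii).}
Put $d=t-2=n-2k$, and consider an $s$-wide coloring with $T$ colors.

First let $d<96$. The graph $\SG(n,k)$ contains $\SG(2k+1,k)$, which is a cycle
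of length $2k+1$. There is no closed walk of length $2s-1$, so $s\le k<n/2$. The
claimed bound is then at most $d^{5/2}/22000<d$, and it follows from $T\ge t$.

From now on let $d\ge96$ and $h=\lfloor d/16\rfloor-2$. Then
$$h\ge d/32\qquad\hbox{and}\qquad 4h+6\le d/4.$$

We consider step functions $\sigma:[0,n]\to\{-1,1\}$, ignoring their values at
finitely many points. Let $\delta(\sigma,\tau)$ be the measure of the set on
which $\sigma$ and $\tau$ differ. Define
$$P(\sigma)=\{j\in[n-1]:\sigma=(-1)^j\hbox{ on }(j-1,j+1)\}.$$
This set is stable, and it is disjoint from $P(-\sigma)$. We need the following
fact.

\begin{quote}
$(*)$ If $[0,n]$ can be cut into at most $2h+3$ intervals on each of which both
$\sigma$ and $\tau$ are constant, and $\delta(\sigma,\tau)\le d/2$, then
$P(\sigma)\cap P(\tau)$ contains a vertex of $\SG(n,k)$.
\end{quote}

\noindent
Indeed, an interval $[a,b]$ on which the two functions agree contributes all
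integers of one parity in $[a+1,b-1]$. There are at least $(b-a)/2-2$ of these.
Summing over such intervals we obtain
$$|P(\sigma)\cap P(\tau)|\ge\frac{n-d/2}2-2(2h+3)=k+\frac d4-4h-6\ge k.$$

We identify $S^h$ with $\Sigma=\{y\in\mathbb R^{h+1}:\|y\|_1=n\}$. For
$y\in\Sigma$, cut $[0,n]$ into consecutive intervals of lengths
$|y_1|,\dots,|y_{h+1}|$, and let $\sigma_y$ be the sign of $y_j$ on the $j$th
interval. Then $\sigma_{-y}=-\sigma_y$. Let $C_i$ be the set of those
$y\in\Sigma$ for which $P(\sigma_y)$ contains a vertex of color $i$. By $(*)$
these sets cover $\Sigma$. We may discard the colors with $C_i=\emptyset$, as
this only decreases $T$.

Put $D=(s-1)d$. We claim that
\begin{equation}\label{eq:far}
\delta(\sigma_y,-\sigma_z)>D\qquad\hbox{for all }y,z\in C_i.
\end{equation}
Suppose not. Choose $0=a_0\le a_1\le\dots\le a_{2s-2}=n$ so that, within each
$[a_{j-1},a_j]$, the functions $\sigma_y$ and $-\sigma_z$ differ on a set of
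measure at most $d/2$. Let $\tau_j$ agree with $-\sigma_z$ on $[0,a_j]$ and with
$\sigma_y$ elsewhere. Then $(*)$ applies to $\tau_{j-1}$ and $\tau_j$, and also
to their negatives. So for $1\le j\le2s-2$ there is a vertex
$$V_j\subseteq P((-1)^j\tau_{j-1})\cap P((-1)^j\tau_j).$$
Choose also vertices $V_0\subseteq P(\sigma_y)=P(\tau_0)$ and
$V_{2s-1}\subseteq P(\sigma_z)=P(-\tau_{2s-2})$ of color $i$. For
$0\le j\le 2s-2$, one of $V_j$ and $V_{j+1}$ lies in $P(\tau_j)$ and the other in
$P(-\tau_j)$, so they are adjacent. We have found a walk of length $2s-1$ whose
ends have the same color. This contradiction proves (\ref{eq:far}).

Define continuous functions on $\Sigma$ by
$$f_i(y)=\inf_{z\in C_i}\delta(\sigma_y,\sigma_z).$$
At every point at least one of them vanishes. By (\ref{eq:far}) and the triangle
inequality, $f_i(y)+f_i(-y)\ge D$. Fix any $r=(r_1,\dots,r_T)\in(0,D/2)^T$ and let
$$A_i=\{y\in\Sigma: f_i(y)\le r_i,\hbox{ and }f_j(y)\ge r_j\hbox{ for all }j<i\}.$$
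These closed sets cover $\Sigma$, and none of them contains an antipodal pair.
Take $y$ and $i_1<\dots<i_{h+2}$ as in Ky Fan's theorem. For $j\le h$ the point
$(-1)^jy$ lies in both $A_{i_j}$ and $A_{i_{j+2}}$, which forces
\begin{equation}\label{eq:exact}
f_{i_j}((-1)^jy)=r_{i_j}\qquad(j=1,\dots,h).
\end{equation}

We finish by showing that if $T$ is small, then for some $r$ these equations have
no solution. For $I=\{i_1<\dots<i_h\}\subseteq[T]$, define
$\Phi_I:\Sigma\to\mathbb R^h$ by
$$\Phi_I(y)=\bigl(f_{i_j}((-1)^jy)\bigr)_{j=1}^h.$$
Each of the $2^{h+1}$ facets of $\Sigma$ is parametrized by the cut points
$b_j=|y_1|+\dots+|y_j|$. They range over the simplex
$0\le b_1\le\dots\le b_h\le n$, whose volume is $n^h/h!$. Within a facet we have
$\delta(\sigma_y,\sigma_{y'})\le\|b-b'\|_1$. So in these coordinates $\Phi_I$ is a
Lipschitz map, and the entries of its Jacobian matrix have absolute value at most
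$1$ almost everywhere. By Hadamard's inequality its Jacobian determinant is at
most $h^{h/2}$ in absolute value. The area formula now gives
$${\rm vol}(\Phi_I(\Sigma))\le2^{h+1}\,h^{h/2}\,\frac{n^h}{h!}.$$

Choose $r$ uniformly at random from $(0,D/2)^T$. By (\ref{eq:exact}) there is
always an $I$ with $(r_i)_{i\in I}\in\Phi_I(\Sigma)$. The union bound, together
with $\binom Th\le T^h/h!$ and $h!\ge(h/e)^h$, yields
$$1\le\binom Th\frac{2^{h+1}h^{h/2}n^h}{h!\,(D/2)^h}
\le2\left(\frac{4e^2\,nT}{D\,h^{3/2}}\right)^h.$$
Since $h\ge d/32$ and $8e^2\cdot32^{3/2}<11000$, we conclude that
$$T\ge\frac{D\,h^{3/2}}{8e^2\,n}\ge\frac{(s-1)\,d^{5/2}}{11000\,n}.$$
This proves (ii). Taking $T=t$ in (ii) and comparing with (i) gives the last
statement of the theorem. \hfill\qed

\medskip
\noindent{\it Remark 2.} By Corollary~\ref{cor:gap}, the smallest $k$ for which a
$t$-chromatic Schrijver graph has local chromatic number $\lfloor t/2\rfloor+2$
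lies between $t/2-1$ and $5t+1$. We do not know the correct constant, and we do
not have an exact formula for $\psi(\SG(n,k))$ in the range $k\le5t$.
\hfill$\Diamond$

\end{document}
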